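\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,slashed}
\allowdisplaybreaks
\begin{document}

\title{Trace-anomaly term in the kinematical higher-twist corrections to $\gamma^*\gamma\to\pi\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the known kinematical higher-twist corrections to $\gamma^*\gamma\to M\bar M$ are incomplete at order $\alpha_s^0$. They omit the divergence of the twist-two part of the total energy-momentum tensor, which is given by the trace anomaly. We derive the missing term to all twists and for arbitrary spacelike photon virtualities. It needs no input beyond the twist-two generalized distribution amplitudes, and it brings in the gluon one at leading order. For a real photon and the asymptotic distribution amplitudes of three-flavor QCD, it changes the relative $S$-wave correction from $-s/(3Q^2)$ to $-8s/(9Q^2)$.
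\end{abstract}

\maketitle

\section{Introduction}

Generalized distribution amplitudes (GDAs) \cite{Muller,DGPT,Polyakov} describe the reaction
\begin{equation}
\gamma^*(q_1)\,\gamma(q_2)\to M(p_1)\,\bar M(p_2)
\label{process}
\end{equation}
when $Q^2=-q_1^2$ is much larger than $s=(p_1+p_2)^2$ \cite{DGP}. The Belle data on this reaction \cite{Belle} have been used to extract the form factors of the pion energy-momentum tensor (EMT) \cite{KST}. Since $s/Q^2$ is not small in these data, one needs the kinematical power corrections, namely those due to twist-two operators and their total derivatives.

Lorc\'e, Pire and Song \cite{LPS1,LPS2} obtained these corrections to order $1/Q^2$ from the operator product expansion (OPE) of Braun and Manashov \cite{BM}. That expansion was derived for flavor-nonsinglet operators \cite{BM,BMP}, whereas an isoscalar pair couples to the singlet. Braun, Ji and Manashov later extended it to all twists by means of conformal symmetry \cite{BJM1}, and computed deeply virtual Compton scattering (DVCS) to order $1/Q^4$ \cite{BJM2,BJM3}; see Ref.~\cite{review} for a recent review. At order $\alpha_s^0$, all these results contain only quark operators.

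We show that the singlet channel has one more term at this order. The total EMT is conserved, but its traceless, twist-two part is not: its divergence is the gradient of the trace anomaly. This kinematical operator vanishes in a conformal theory, and it has no nonsinglet counterpart. We find that it adds to the helicity-conserving amplitude the term
\begin{equation}
\delta A_{++}=\frac{2e^2\sum_q e_q^2}{b_0}\,\frac{\Theta(s)}{Q^2+s},
\qquad b_0=11-\frac23\,n_f ,
\label{main}
\end{equation}
where $\Theta(s)=\langle M\bar M|T^\mu{}_\mu|0\rangle$ is fixed by the quark and gluon GDAs. The term is of twist four, and its dependence on $s/Q^2$ is exact.

Several ingredients are known. The coefficient of the gluon operator $G^2$ at zero momentum transfer goes back to Ref.~\cite{SVZ}, and its role in forward Compton scattering is discussed in Refs.~\cite{HillPaz,GLR}. That $\alpha_sG^2$ has an unsuppressed two-pion matrix element was noticed in quarkonium decays \cite{VZ}. The anomaly poles of Ref.~\cite{BHV} are a different effect: they are of leading power and are absorbed in the twist-two distributions. What is new here is the off-forward power correction and its place in the kinematical expansion.

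\section{Kinematics and generalized distribution amplitudes}

We consider a pair of (pseudo)scalar mesons of mass $m$, in QCD with $n_f$ massless quarks. We set $p=p_1+p_2$, $n=q_2$ and
\begin{equation}
\tau=\frac{s}{Q^2+s},\qquad \eta=\cos\theta,\qquad
a=\frac{\alpha_s}{4\pi},\qquad \chi_0=e^2\sum_q e_q^2 ,
\end{equation}
where $\theta$ is the polar angle of the mesons in their center-of-mass frame. The amplitude is
\begin{equation}
A^{\mu\nu}=i\int d^4x\,e^{-iq_1\cdot x}\,
\langle M\bar M|T\{j^\mu(x)j^\nu(0)\}|0\rangle
=-A_{++}\,g_\perp^{\mu\nu}+\ldots ,
\label{amp}
\end{equation}
where $g_\perp^{\mu\nu}$ is the metric in the plane orthogonal to $q_1$ and $q_2$. For physical polarizations and a real second photon, the dots stand for the helicity-flip amplitudes $A_{0+}$ and $A_{-+}$.

The quark and gluon GDAs are normalized as in Refs.~\cite{DGP,KMP}, with Wilson lines implied:
\begin{align}
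\langle M\bar M|\bar q(n)\slashed{n}q(0)|0\rangle
&=p\cdot n\int_0^1dz\,e^{izp\cdot n}\,\Phi_q(z,\eta,s),\nonumber\\
\langle M\bar M|n_\mu n_\nu G^{\mu\alpha}(n)G_\alpha{}^{\nu}(0)|0\rangle
&=(p\cdot n)^2\int_0^1dz\,e^{izp\cdot n}\,\Phi_g(z,\eta,s).
\end{align}
We shall need the $S$-wave moments
\begin{equation}
\mathcal M_q=\int_{-1}^1\frac{d\eta}{2}\int_0^1dz\,\Big(z-\frac12\Big)\Phi_q,\qquad
\mathcal M_g=\int_{-1}^1\frac{d\eta}{2}\int_0^1dz\,\Phi_g,\qquad
\mathcal M=\sum_q\mathcal M_q+\mathcal M_g .
\end{equation}
The angular average of $n_\mu n_\nu\langle M\bar M|T^{\mu\nu}|0\rangle$ equals $(p\cdot n)^2\mathcal M$. On the other hand, conservation of the EMT and rotational invariance fix the angular average of $\langle M\bar M|T^{\mu\nu}|0\rangle$ to be $\frac13(g^{\mu\nu}-p^\mu p^\nu/s)\,\Theta(s)$. Therefore
\begin{equation}
\Theta(s)=-3s\,\mathcal M(s).
\label{sumrule}
\end{equation}

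At the operator level, the trace anomaly \cite{anomaly} reads
\begin{equation}
\Theta\equiv T^\mu{}_\mu=-\frac{b_0\,a}{2}\,G^2\,[1+O(a)],
\qquad G^2=G^A_{\mu\nu}G^{A\mu\nu}.
\label{anomaly}
\end{equation}
The sum of the twist-two quark and gluon operators of spin two is $\bar T^{\mu\nu}=T^{\mu\nu}-\frac14g^{\mu\nu}\Theta$, so that
\begin{equation}
\partial_\mu\bar T^{\mu\nu}=-\frac14\,\partial^\nu\Theta .
\label{div}
\end{equation}
By Eqs.~\eqref{sumrule} and \eqref{anomaly}, the matrix element of $aG^2$ is of the same order as the twist-two GDAs. A term $aG^2$ in the OPE thus belongs to the leading order.

\section{Operator product expansion}

\subsection{Separation of the kinematical terms}

We split $T\{j^\mu(x)j^\nu(0)\}$ into a kinematical part and a remainder $R$. The kinematical part is built from the twist-two conformal operators $\mathcal O$, from $\Theta$, and from their total derivatives, with coefficients independent of $a$. The remainder holds the dynamical higher twists and the radiative corrections. Only symmetric parity-even operators of even spin need to be considered. Axial operators have no matrix element in our case, and gluon helicity-flip operators first appear at order $a$. Neither kind has a two-point function with $G^2$.

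As in Ref.~\cite{BJM1}, we make the separation through vacuum correlators at separated points. At leading order, the overlap of $R$ with a kinematical operator must be smaller than the norm of that operator by one power of $a$. There are three cases.
\begin{enumerate}
\item[(i)] An operator $\mathcal O$ has a norm of order one, so $\langle R\,\mathcal O\rangle=O(a)$.
\item[(ii)] Its divergence $\partial\cdot\mathcal O$ vanishes in the free theory. The norm of $\partial\cdot\mathcal O$ starts at order $a$ and is proportional to the one-loop anomalous dimension of $\mathcal O$. So $\langle R\;\partial\cdot\mathcal O\rangle=O(a^2)$.
\item[(iii)] Among the operators of even spin, only $\bar T$ has a vanishing one-loop anomalous dimension. By Eqs.~\eqref{anomaly} and \eqref{div}, the norm of $\partial\cdot\bar T$ is of order $a^2$, so $\langle R\;\partial\cdot\bar T\rangle=O(a^3)$. Since the correlators vanish at large distance, this is equivalent to
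\begin{equation}
\langle R\;G^2\rangle=O(a^2).
\label{cond}
\end{equation}
\end{enumerate}

These conditions have at most one solution. By (i), the difference of two solutions vanishes in the free theory, so it consists of the divergences $\partial\cdot\mathcal O$, of $\Theta$, and of their derivatives. We use Eq.~\eqref{div} to eliminate the divergence of the spin-two gluon operator. The other divergences have a nondegenerate matrix of norms at order $a$. The $\Theta$ terms do not enter (ii) at that order, because $\langle G^2\mathcal O\rangle=O(a)$. Hence (ii) removes the divergences, and (iii) then removes the $\Theta$ terms.

Let $K$ be the all-twist tree-level OPE of Ref.~\cite{BJM1}, given in Eq.~(2.1) of Ref.~\cite{BJM2}. It is linear in the twist-two quark operators $\mathcal O_N^q$ of spin $N$ and in their derivatives, and its twist-four truncation gives the amplitudes of Refs.~\cite{LPS1,LPS2}. It is obtained at the critical point of QCD in $d=4-2\epsilon$ dimensions, $\epsilon=-b_0a+O(a^2)$, where the correlators of gauge-invariant operators are conformally covariant \cite{BMMS}. The result we take from Ref.~\cite{BJM1} is that $T\{jj\}-K$ satisfies (i) and (ii). These conditions involve only the lowest nonvanishing order of each correlator, which is the same in four dimensions. Condition (iii) is not tested in that calculation, since $\partial\cdot\bar T=0$ at the critical point.

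We now show that the solution of all three conditions is
\begin{equation}
T\{j^\mu(x)j^\nu(0)\}=K^{\mu\nu}+C^{\mu\nu}(x,\partial)\,G^2+R^{\mu\nu},
\label{ope}
\end{equation}
with a nonzero coefficient $C$ of order $a$. Adding this term does not affect (i) and (ii), because $C\langle G^2\mathcal O\rangle=O(a^2)$. To impose (iii), we need two properties of $G^2$. Both follow from the fact that $G^2$ is a conformal primary at the critical point. Indeed, a scalar of dimension four could only be the descendant of a vector current, and the quark currents are conserved.

First,
\begin{equation}
\langle\mathcal O_N^q\,G^2\rangle=O(a^2),
\qquad\text{hence}\qquad
\langle K\,G^2\rangle=O(a^2).
\label{orth}
\end{equation}
To see this, note that $\mathcal O_N^q$ is a quark bilinear, so the correlator has no tree-level term in any dimension. After renormalization it equals $af(\epsilon)+O(a^2)$, with $f$ regular at $\epsilon=0$. At the critical point, $\mathcal O_N^q$ becomes a combination of spin-$N$ primaries once we add twist-two operators and their derivatives with coefficients of order $a$. This combination has a vanishing correlator with the scalar primary $G^2$. The added operators are orthogonal to $G^2$ in the free four-dimensional theory, so they contribute only at orders $a^2$ and $a\epsilon$. It follows that $f(0)=0$.

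Second, $\langle j^\mu j^\nu G^2\rangle$ also has no tree-level term in any dimension. Its term of order $a$ is therefore the same in four dimensions as at the critical point. It is a conserved, conformally covariant three-point function of operators with dimensions $3$, $3$ and $4$.

Equation~\eqref{cond} thus reduces to
\begin{equation}
C^{\mu\nu}\,\langle G^2G^2\rangle=\langle j^\mu j^\nu G^2\rangle+O(a^2).
\label{match}
\end{equation}
Both correlators are taken at their lowest order, so $C$ does not depend on the renormalization scheme.

\subsection{Coefficient of the anomaly}

In this subsection both photons are spacelike, $q_i^2=-Q_i^2$, and $p=q_1+q_2$. We define
\begin{align}
\Gamma^{\mu\nu}&=i^2\int d^4x\,d^4y\,e^{-iq_1\cdot x+ip\cdot y}\,
\langle0|T\{G^2(y)j^\mu(x)j^\nu(0)\}|0\rangle,\\
D(s)&=i\int d^4y\,e^{ip\cdot y}\,\langle0|T\{G^2(y)G^2(0)\}|0\rangle
=-\frac{N_c^2-1}{4\pi^2}\,s^2\ln(-s)+O(a),
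\label{D}
\end{align}
where polynomials in $s$ are dropped. Terms analytic at $p=0$ become contact terms in $y$ after the short-distance expansion. Equation~\eqref{match} therefore states that $\Gamma^{\mu\nu}$ and $C^{\mu\nu}(q_1,q_2)D(s)$ have the same coefficient of $\ln(-s)$.

The three-point function is unique up to normalization \cite{OP}. Conformal covariance determines it from its limit $y\to\infty$, which has the form $c_1g^{\mu\nu}/x^2+c_2x^\mu x^\nu/x^4$, and current conservation gives $c_2=2c_1$. We may thus use any nonzero conserved covariant expression. A convenient one \cite{Witten,FMMR} is generated by
\begin{equation}
W=-\frac14\int d^4x\int_0^\infty\frac{dr}{r}\;\varphi
\left(F_{\mu\nu}F^{\mu\nu}-2\,\partial_rA_\mu\,\partial_rA^\mu\right).
\end{equation}
Here $A_\mu$ and $\varphi$ solve the Maxwell and massless scalar equations in the metric $(dx^2-dr^2)/r^2$, in the gauge $A_r=0$. The functional $W$ is invariant under gauge transformations and under the isometries of this metric. The latter act on the boundary values at $r=0$ as conformal transformations of the sources for $j^\mu$ and $G^2$. We use $W$ only to solve the symmetry constraints, and assume no holographic model.

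The profiles of a transverse vector mode and of the scalar mode are
\begin{equation}
V_i=Q_ir\,K_1(Q_ir),\qquad
\partial_rV_i=-Q_i^2r\,K_0(Q_ir),\qquad
\varphi=-\frac{sr^2}{2}\,K_2(\sqrt{-s}\,r),
\end{equation}
and the longitudinal part of $A_\mu$ does not depend on $r$. Differentiating $W$ with respect to the three sources gives
\begin{equation}
\Gamma^{\mu\nu}=\kappa\int_0^\infty\frac{dr}{r}\,\varphi\,\mathcal F^{\mu\nu},
\qquad
\mathcal F^{\mu\nu}=V_1V_2\,t_1^{\mu\nu}+r^2K_0(Q_1r)K_0(Q_2r)\,t_2^{\mu\nu},
\label{Gamma}
\end{equation}
with a constant $\kappa$ and
\begin{equation}
t_1^{\mu\nu}=q_1\cdot q_2\,g^{\mu\nu}-q_2^\mu q_1^\nu,\qquad
t_2^{\mu\nu}=(q_1^2g^{\mu\alpha}-q_1^\mu q_1^\alpha)(q_2^2\,\delta_\alpha^\nu-q_{2\alpha}q_2^\nu).
\end{equation}
Equation~\eqref{Gamma} holds up to a polynomial, which absorbs the divergence at $r=0$. By dimensional analysis, the only other possible contact terms are multiples of the current two-point function at momentum $q_1$ or $q_2$. They are excluded because they are not transverse in both indices.

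We fix $\kappa$ at $p=0$, where $Q_1=Q_2=Q$, $\varphi=1$ and $t_2=Q^2t_1$. Since $\rho\,[K_0^2(\rho)+K_1^2(\rho)]=-[\rho K_0(\rho)K_1(\rho)]'$, Eq.~\eqref{Gamma} gives
\begin{equation}
\Gamma^{\mu\nu}\big|_{p=0}=-\frac{\kappa}{2}\,t_1^{\mu\nu}\ln Q^2 .
\end{equation}
After rescaling the gluon field by the coupling, one sees that an insertion of $i\int d^4y\,G^2$ acts as $4\,\partial/\partial\ln a$ \cite{NSVZ}. We apply this to the two-loop vacuum polarization,
\begin{equation}
i\int d^4x\,e^{-iq_1\cdot x}\langle0|T\{j^\mu(x)j^\nu(0)\}|0\rangle
=-\frac{\chi_0N_c}{12\pi^2}\,(1+3C_Fa)\,t_1^{\mu\nu}\ln Q^2 ,
\end{equation}
and find
\begin{equation}
\kappa=\frac{2\chi_0N_cC_F\,a}{\pi^2}=\frac{\chi_0(N_c^2-1)\,a}{\pi^2}.
\label{kappa}
\end{equation}

The function $K_2(\rho)$ contains the logarithm $-I_2(\rho)\ln\rho$. The nonanalytic part of $\varphi$ is therefore
\begin{equation}
-\frac{s^2r^4}{32}\,\hat J(\sqrt s\,r)\ln(-s),\qquad \hat J(\rho)=\frac{8J_2(\rho)}{\rho^2}.
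\end{equation}
Comparing with Eq.~\eqref{D}, we obtain
\begin{equation}
C^{\mu\nu}=\frac{\chi_0\,a}{8}\int_0^\infty dr\,r^3\,\hat J(\sqrt s\,r)\,\mathcal F^{\mu\nu}.
\label{Cbessel}
\end{equation}
Its expansion in powers of $p$ sums all total derivatives of $G^2$.

To do the integral, we set $E_i=\exp[-\alpha_iQ_i^2-r^2/(4\alpha_i)]$ and use
\begin{equation}
V_1=Q_1^2\int_0^\infty d\alpha_1\,E_1,\qquad
V_2=\frac{r^2}{4}\int_0^\infty\frac{d\alpha_2}{\alpha_2^2}\,E_2,\qquad
K_0(Q_ir)=\frac12\int_0^\infty\frac{d\alpha_i}{\alpha_i}\,E_i .
\end{equation}
Both terms of Eq.~\eqref{Cbessel} then contain
\begin{equation}
\int_0^\infty dr\,r^5\,\hat J(\sqrt s\,r)\,e^{-r^2/(4\lambda)}=64\,\lambda^3e^{-\lambda s},
\qquad \lambda=\frac{\alpha_1\alpha_2}{\alpha_1+\alpha_2}.
\end{equation}
Writing $\alpha_1=u\alpha$ and $\alpha_2=\bar u\alpha$, with $\bar u=1-u$, and integrating over $\alpha$, we arrive at
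\begin{equation}
C^{\mu\nu}=4\chi_0\,a\int_0^1du\;
\frac{u^2\bar u\,\big(u\,Q_1^2\,t_1^{\mu\nu}+\bar u\,t_2^{\mu\nu}\big)}
{\big(uQ_1^2+\bar uQ_2^2+u\bar u\,s\big)^3}.
\label{C}
\end{equation}

There is an independent check. At $p=0$ the integral equals $\big(\frac1{20}+\frac1{30}\big)\,t_1^{\mu\nu}/Q^4$, so that
\begin{equation}
C^{\mu\nu}\big|_{p=0}=\chi_0\,\frac{\alpha_s}{12\pi}\,\frac{q_1^\mu q_1^\nu-q_1^2g^{\mu\nu}}{Q^4}.
\label{SVZ}
\end{equation}
This is the known gluon-condensate coefficient \cite{SVZ,HillPaz}, including its sign. It was not used in the derivation, where the normalization came from the two-loop vacuum polarization.

\section{Helicity amplitudes}

We substitute $aG^2=-2\Theta/b_0$ in Eq.~\eqref{ope}. The coupling drops out, and the term to be added to the matrix element of $K$ is
\begin{equation}
\delta A^{\mu\nu}=-\frac{8\chi_0}{b_0}\,\Theta(s)\int_0^1du\;
\frac{u^2\bar u\,\big(u\,Q_1^2\,t_1^{\mu\nu}+\bar u\,t_2^{\mu\nu}\big)}
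{\big(uQ_1^2+\bar uQ_2^2+u\bar u\,s\big)^3}.
\label{general}
\end{equation}

The limit of a real second photon is finite. For a transverse polarization of this photon, $t_2$ is proportional to $Q_2^2$, while its integral grows only like $\ln Q_2^2$. In the $t_1$ term we use
\begin{equation}
\int_0^1du\,\frac{Q^2\,\bar u}{(Q^2+\bar us)^3}=\frac{1}{2(Q^2+s)^2}.
\end{equation}
For physical polarizations $t_1^{\mu\nu}$ reduces to $\frac12(Q^2+s)\,g_\perp^{\mu\nu}$. With Eq.~\eqref{sumrule}, our result reads
\begin{equation}
\boxed{\;\delta A_{++}=\frac{2\chi_0}{b_0}\,\frac{\Theta(s)}{Q^2+s}
=-\frac{6\chi_0}{b_0}\,\tau\,\mathcal M(s),\qquad
\delta A_{0+}=\delta A_{-+}=0 .\;}
\label{result}
\end{equation}
It holds to all orders in $s/Q^2$ and $m^2/Q^2$, and it affects only the $S$ wave.

We add it to the twist-four amplitude of Refs.~\cite{LPS1,LPS2}. With $\Phi=e^2\sum_qe_q^2\Phi_q$, the complete kinematical amplitude to order $1/Q^2$ is
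\begin{align}
A_{++}={}&\Big(1-\frac{s}{2Q^2}\Big)\int_0^1dz\,\frac{\Phi}{1-z}
-\frac{s}{Q^2}\int_0^1dz\,\frac{\Phi}{z}\ln(1-z)\nonumber\\
&+\frac{s}{Q^2}\,\partial_\eta(1-\eta^2)\partial_\eta\int_0^1dz\,\frac{\Phi}{z}
\Big[\frac{\ln(1-z)}{2}+\mathrm{Li}_2(1-z)-\mathrm{Li}_2(1)\Big]\nonumber\\
&-\frac{6\chi_0}{b_0}\,\tau\int_{-1}^1\frac{d\eta'}{2}\int_0^1dz\,
\Big[\Big(z-\frac12\Big)\sum_q\Phi_q(z,\eta',s)+\Phi_g(z,\eta',s)\Big].
\label{full}
\end{align}
The first two lines are the earlier result, and the last line is new. For three flavors, $6\chi_0/b_0=4e^2/9$. The gluon GDA, which enters the leading-twist amplitude only at order $\alpha_s$ \cite{KMP}, appears here without a factor $\alpha_s$.

The new term cannot be removed by redefining the dynamical operators. This is clearest for $Q_1=Q_2=Q$, where the amplitude starts at order $1/Q^2$ and is given there by the operators of dimension four. None of them is a quark-gluon correlation operator. With $q=(q_1-q_2)/2$, the tree-level quark term of the ordinary OPE \cite{HillPaz} is
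\begin{equation}
\frac{4e^2}{Q^4}\sum_fe_f^2\Big[q^\mu q_\alpha\bar T_f^{\alpha\nu}+q^\nu q_\alpha\bar T_f^{\mu\alpha}
-q^2\,\bar T_f^{\mu\nu}-g^{\mu\nu}q_\alpha q_\beta\bar T_f^{\alpha\beta}\Big],
\end{equation}
where $\bar T_f$ is the traceless EMT of flavor $f$. Its $S$-wave matrix element is $(p^\mu p^\nu-\frac s4g^{\mu\nu})\mathcal M_f$, and $q\cdot p=0$. Adding Eq.~\eqref{general}, we find the $S$-wave amplitude
\begin{equation}
A_{++}^S\big|_{Q_1=Q_2}=\frac{2s}{Q^2}\Big[e^2\sum_qe_q^2\,\mathcal M_q-\frac{\chi_0}{b_0}\,\mathcal M\Big].
\label{symmetric}
\end{equation}
This is the full amplitude at order $\alpha_s^0/Q^2$, and $K$ gives only its first term.

Since Eq.~\eqref{ope} is an operator relation, it applies to other hadronic states as well. In DVCS with momentum transfer $t$, it adds $2\chi_0\langle p'|\Theta|p\rangle/[b_0(Q^2+t)]$ to $A_{++}$. This term does not depend on the Bjorken variable, so it shifts the subtraction constant from which the $D$-term is extracted. It survives at $t=0$, where $\langle p|\Theta|p\rangle=2m^2$.

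\section{Numerical estimates of the anomaly term}

We keep the lowest Gegenbauer term of the GDAs, whose $S$-wave part is $\Phi_q=60\,z(1-z)(2z-1)\,\mathcal M_q$. The two integrals in the first line of Eq.~\eqref{full} are then $10\,\mathcal M_q$ and $-\frac53\mathcal M_q$ for each flavor, and the second line does not contribute to the $S$ wave. Hence
\begin{equation}
A_{++}^S=10\,e^2\sum_qe_q^2\,\mathcal M_q\,\Big(1-\frac{s}{3Q^2}\Big)-\frac{6\chi_0}{b_0}\,\tau\,\mathcal M .
\end{equation}
For asymptotic GDAs, $\mathcal M_q=3\mathcal M/(16+3n_f)$, and the ratio to the twist-two amplitude has no free parameter:
\begin{equation}
\frac{A_{++}^S}{A_{++}^{S,\,\mathrm{tw}2}}=1-\frac{s}{3Q^2}-\frac{16+3n_f}{5b_0}\,\tau .
\end{equation}
For $n_f=3$ the last coefficient is $5/9$. The relative twist-four correction changes from $-s/(3Q^2)$ to $-8s/(9Q^2)$.

For Belle kinematics we take the model GDA used in Ref.~\cite{LPS2}, in which the $u$ and $d$ quarks carry a fraction $R_\pi=0.5$ of the pion momentum and strange quarks are neglected. We assume that gluons carry the rest with the same $s$ dependence, so that $\mathcal M_u=\mathcal M_d=R_\pi\mathcal M/2$. This gives
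\begin{equation}
\frac{A_{++}^S}{A_{++}^{S,\,\mathrm{tw}2}}=1-\frac{s}{3Q^2}-\frac{4}{25R_\pi}\,\tau .
\label{belle}
\end{equation}
The two corrections are listed in Table~\ref{tab}. They have the same sign and are of similar size, so the anomaly nearly doubles the kinematical correction to the $S$ wave. In the same model it cancels $8/15$ of the quark term in Eq.~\eqref{symmetric}.

\begin{table}[h]
\caption{Relative corrections to the $S$-wave amplitude in percent, from Eq.~\eqref{belle} with $R_\pi=0.5$. Each entry gives the known twist-four term, followed by the anomaly term.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
 & $s=1$ GeV$^2$ & $s=2$ GeV$^2$ & $s=4$ GeV$^2$\\ \hline
$Q^2=9$ GeV$^2$ & $-3.7,\ -3.2$ & $-7.4,\ -5.8$ & $-14.8,\ -9.8$\\
$Q^2=16$ GeV$^2$ & $-2.1,\ -1.9$ & $-4.2,\ -3.6$ & $-8.3,\ -6.4$\\
$Q^2=25$ GeV$^2$ & $-1.3,\ -1.2$ & $-2.7,\ -2.4$ & $-5.3,\ -4.4$
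\end{tabular}
\end{ruledtabular}
\end{table}

Our result has two limitations. First, we have neglected the light-quark masses and the charm loop. For pions, the mass term in the trace is of relative order $m_\pi^2/s$. Second, the result is of fixed order, with operators normalized at a scale of order $Q$. We have separated the dynamical remainder by orthogonality, and we have not shown that it also evolves autonomously, as it does in the nonsinglet case \cite{BM}. Two-loop mixing of quark-gluon operators with $G^2$ can feed $\Theta$ into the remainder between widely separated scales. We therefore do not claim that the remainder vanishes as $\ln Q^2\to\infty$. This question does not arise for Eq.~\eqref{symmetric}.

In summary, the leading-order kinematical part of the product of two electromagnetic currents is, to all twists, the known quark contribution plus the anomaly term \eqref{general}. For $\gamma^*\gamma\to\pi\pi$, the new term is comparable to the $S$-wave correction retained so far and introduces no new distribution. It should be included when the pion EMT form factors are extracted from Belle II data at twist-four accuracy.

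\end{document}
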